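# Exact Mobility Edges beyond the Trace Rule in Mosaic Lattices with Slowly Varying Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study chains in which the potential $\lambda\cos(\pi\alpha n^\nu)$, $0<\nu<1$, occupies a periodic pattern of sites. Their mobility edges are usually read off from the traces of frozen periodic chains, and so do not depend on $\nu$. We prove that this rule can fail on whole energy intervals when a gap of the frozen chain stays closed as the potential varies. Such intervals are extended for $\nu<1/2$. For $\nu>1/2$ they localize although the Lyapunov exponent vanishes: eigenstates decay like $\exp(-\Lambda n^{2\nu-1})$, with $\Lambda$ given in closed form. This law is proved for every $\alpha$ when $\nu>2/3$, and for almost every $(\alpha,\nu)$ when $1/2<\nu\le2/3$. An explicit model of period eight has four mobility edges that are absent below $\nu=1/2$.

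***Introduction.***—A mobility edge (ME) is an energy that separates extended from localized states. Uncorrelated disorder localizes all states in one dimension, so exact MEs are usually sought in deterministic chains. An early example is the potential $\lambda\cos(\pi\alpha n^\nu)$, whose MEs lie at $\pm(2-\lambda)$ [1,2]. Stolz proved that the spectrum between them is purely absolutely continuous [3]. Lyapunov exponents of such potentials were computed in Refs. [4,5].

Gong placed this potential on a mosaic pattern [6]. On heuristic and numerical grounds, that paper calls a state extended when both periodic chains obtained by freezing the potential at $\pm\lambda$ transmit. Later work obtains the MEs for one inlaid site per cell by eliminating the other sites [7,8]. The more restrictive energy-matching rule asks that the energy lie in a band of every frozen chain [9]. None of these criteria depends on how fast the potential varies.

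The closest rigorous work is that of Last and Lukic on Jacobi matrices of square-summable variation [10]. They obtain absolutely continuous spectrum in the common band interiors, with closed gaps removed, and construct an example showing that this set is optimal. This leaves open what happens at the closed gaps of a given model. Closed gaps of periodic chains are studied in Ref. [11].

Here we correct and prove the trace rule away from closed gaps. We then determine what happens when the potential sweeps through one. The outcome is a new localized phase, with an exact decay law and a threshold at $\nu=1/2$.

***Model.***—Fix a period $\kappa$ and a nonempty set $I=\{m_1,m_2,\dots\}\subset\{0,\dots,\kappa-1\}$. The model $[\kappa,m_1,m_2,\dots]$ on the sites $n\ge1$ is
$$H=\sum_n\lambda_n|n\rangle\langle n|+\sum_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)+h|1\rangle\langle1| .\tag{1}$$
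Here $\lambda_n=\lambda\cos(\pi\alpha n^\nu)$ if $n\bmod\kappa\in I$, and $\lambda_n=0$ otherwise. We take $\lambda,\alpha>0$ and $0<\nu<1$. The real number $h$ fixes the boundary condition.

Let $T_{[m,n]}(E)$ be the product of the matrices $\begin{pmatrix}E-\lambda_l&-1\\1&0\end{pmatrix}$ over $m\le l\le n$, and put $T_N=T_{[1,N]}$. In all products, later factors stand on the left. "Almost every" (a.e.) refers to Lebesgue measure.

***Analytical method.***—Let $M(E,v)$ be the transfer matrix through the sites $0,\dots,\kappa-1$ when the inlaid sites carry the constant $v$. Put $\chi=\frac12\operatorname{tr}M$. The rule of Ref. [6] declares $E$ extended if $|\chi(E,\pm\lambda)|<1$. We distinguish three sets of energies.

- $\mathcal A$ is the set where $\max_{|v|\le\lambda}|\chi(E,v)|<1$.
- $\mathcal L$ is the set where this maximum exceeds $1$.
- $\mathcal T$ is the interior of the set of $E\notin\{2\cos(\pi j/\kappa):j\in\mathbb Z\}$ for which the maximum equals $1$ and is attained at a single point $v_*$, with $|v_*|<\lambda$.

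Let $\psi$ solve the frozen equation with unit current, $2\operatorname{Im}(\psi_n\bar\psi_{n-1})=1$. In the basis $(\psi,\bar\psi)$ the current is the form $\sigma_3=\operatorname{diag}(1,-1)$, and real transfer matrices lie in $SU(1,1)$. Variation of constants gives
$$M(E,v+t)=M(E,v)\prod_{n\in I}(1+tN_n),\qquad N_n=i\begin{pmatrix}|\psi_n|^2&\bar\psi_n^2\\-\psi_n^2&-|\psi_n|^2\end{pmatrix}.\tag{2}$$

Take $E\in\mathcal T$ and $v=v_*$. No nonzero periodic or antiperiodic solution vanishes on $I$. Such a solution would solve the free equation, and those energies were excluded.

If $M$ were a nontrivial Jordan block with real eigensolution $\phi$, Eq. (2) would make $\partial_v\chi$ a nonzero multiple of $\sum_{n\in I}\phi_n^2$. That is impossible at an interior extremum. Hence $M=\pm1$, so the gap is closed.

It follows that $\sum_{n\in I}\phi_n^2$ is positive definite on real solutions. We can therefore choose $\psi$, uniquely up to a phase, so that $\sum_{n\in I}\psi_n^2=0$. With this choice define
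$$P=\sum_{n\in I}|\psi_n|^2,\qquad g=\sum_{n\in I}\psi_n^2\Big[\frac n\kappa-\frac1{2P}\sum_{l\in I}\operatorname{sgn}(n-l)|\psi_l|^2\Big].\tag{3}$$

**Theorem.**

(a) For every $E\in\mathcal A$, the matrices $T_N$ are bounded.

(b) For a.e. $E\in\mathcal L$,
$$\lim_{N\to\infty}\frac{\ln\|T_N\|}N=\gamma(E)=\frac1{\pi\kappa}\int_0^\pi\operatorname{arccosh}\max\{1,|\chi(E,\lambda\cos x)|\}\,dx>0 .$$

(c) If $\nu<1/2$, the matrices $T_N$ are bounded for a.e. $E\in\mathcal T$.

(d) The following holds for every $(\alpha,\nu)$ with $\nu>2/3$, and for a.e. $(\alpha,\nu)$ with $1/2<\nu\le2/3$. For a.e. $E\in\mathcal T$,
$$\lim_{N\to\infty}\frac{\ln\|T_N\|}{N^{2\nu-1}}=\Lambda(E)=\frac{\kappa(\pi\alpha\nu)^2}{2(2\nu-1)}\,\frac{|g|^2}{P}\sqrt{\lambda^2-v_*^2}.\tag{4}$$

In cases (a) and (c), absolutely continuous spectrum fills the set for every $h$. There is no singular spectrum there, for every $h$ in (a) and for a.e. $h$ in (c).

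In case (b), and in case (d) where $g\neq0$, there is no absolutely continuous spectrum for any $h$. For a.e. $h$ the spectrum there is pure point. The eigenstates satisfy $\ln(|\phi_n|+|\phi_{n+1}|)\sim-\gamma n$ and $\sim-\Lambda n^{2\nu-1}$, respectively.

**Table I.** Summary, with the quantifiers of the theorem.

| Energy | Exponent | $\ln\Vert T_N\Vert$ | States |
|---|---|---|---|
| $\mathcal A$ | any $\nu$ | $O(1)$ | extended |
| $\mathcal L$ | any $\nu$ | $\gamma N$ | exponentially localized |
| $\mathcal T$ | $\nu<1/2$ | $O(1)$ | extended |
| $\mathcal T$, $g\ne0$ | $\nu>1/2$ | $\Lambda N^{2\nu-1}$ | stretched-exponentially localized |

Parts (a) and (b) adapt known results [3–5] to mosaics. The main results are (c) and (d).

The mechanism is a weak Landau–Zener reflection each time the potential passes through $v_*$. The reflection probabilities up to site $N$ add up to order $N^{2\nu-1}$. Their phases are deterministic, and most of the proof consists in showing that they nevertheless add incoherently.

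***Phase diagram.***—With one inlaid site per cell, $\chi$ is affine in $v$. Then $\mathcal A$ is exactly the extended set of Ref. [6].

With two inlaid sites the values $\pm\lambda$ no longer suffice. For $[5,0,3]$ at $E=1/2$,
$$\chi=\frac{61-20v-12v^2}{64}.$$
This equals $-27/64$ at $v=2$ and $53/64$ at $v=-2$, but $69/64$ at $v=-1$. For $\lambda=2$, the rule of Ref. [6] therefore calls an exponentially localized interval extended.

The set $\mathcal T$ requires a gap that stays closed. The periodic and antiperiodic eigenvalues are analytic in $v$. Their degeneracies at $v=0$ split at a rate proportional to $|\sum_{m\in I}e^{2\pi ijm/\kappa}|$, $0<j<\kappa$. If none of these sums vanishes, the branches meet only finitely often in $[-\lambda,\lambda]$. Then (a) and (b) classify all but finitely many energies. This covers every proper pattern with prime $\kappa$.

The new phase occurs in the model $[8,0,2,3,5]$. Let $\mathsf A$ and $\mathsf B$ be the matrices of an empty and an inlaid site. Then $M=\mathsf A(\mathsf{AB})^2\mathsf B(\mathsf{AB})$, and the Cayley–Hamilton identity gives
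$$\chi=1-\tfrac12\tau^2(4+v^2-\tau^2),\qquad\tau=\operatorname{tr}\mathsf{AB}=E^2-vE-2 .\tag{5}$$
A gap is closed along the whole curve $v_*=E-2/E$.

On this curve $\psi_0=\psi_2-E\psi_3$ and $\psi_5=\psi_3-E\psi_2$. The required solution has $\psi_3=\bar\psi_2=e^{i\varphi}/\sqrt{2\sin2\varphi}$, with $\cos2\varphi=2E/(E^2+2)$ and $0<\varphi<\pi/2$. Equations (3) and (4) give
$$P=\sqrt{E^4+4},\qquad g=\frac{i(2-E^2)(E^4-4E^2-4)}{16(E^4+4)},$$
$$\Lambda=\frac{(\pi\alpha\nu)^2}{64(2\nu-1)}\,\frac{(E^2-2)^2(E^4-4E^2-4)^2}{(E^4+4)^{5/2}}\sqrt{\lambda^2-(E-2/E)^2}.\tag{6}$$

Let $\lambda\le0.3$. If $|E-2/E|\le\lambda$ and $|v|\le\lambda$, then $|\tau|\le2\lambda|E|<1$. By Eq. (5), the two intervals $|E-2/E|<\lambda$ lie in $\mathcal T$, apart from the points $\pm\sqrt2$, and they are flanked by $\mathcal A$. Their endpoints
$$E_c=\pm\tfrac12\big(\sqrt{\lambda^2+8}\pm\lambda\big)$$
are four exact MEs in case (d). For $\nu<1/2$ the states on both sides are extended.

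The effect also occurs at the values $\lambda=0.5$, $\pi\alpha=0.2$, $\nu=0.7$ used in Ref. [6]. For $1.2\le|E|\le1.5$ we have $|v_*|<0.5$ and $|\tau|\le1.16$. These energies, except $\pm\sqrt2$, lie in $\mathcal T$. Both the trace rule and energy matching call these intervals extended, but they are localized.

***Analytical verification.***—We prove the theorem in five steps.

**1. General facts and parts (a), (b).**

**Lemma 1.** (i) For a.e. $E$, uniformly in $m\le l<n$,
$$\ln\|T_{[m,n]}\|=\ln\|T_{[m,l]}\|+\ln\|T_{[l+1,n]}\|+O(\ln n).$$

(ii) Let $G_1,\dots,G_B\in SL(2,\mathbb C)$ lie within $\epsilon$ of $G\in SL(2,\mathbb C)$. As $\epsilon\to0$ and $B\to\infty$, $B^{-1}\ln\|G_B\cdots G_1\|$ tends to the logarithm of the spectral radius of $G$, uniformly for bounded $G$.

*Proof.* (i) Put $h=0$. For fixed $n$, the restrictions $H_{[m,n]}$ have at most $n^2$ eigenvalues in total. By Borel–Cantelli, for a.e. $E$ all their resolvents are $O(n^4)$.

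Let $D_{[m,n]}=\det(E-H_{[m,n]})$. Cramer's rule gives $|D_{[m,l-1]}D_{[l+1,n]}|\le Cn^4|D_{[m,n]}|$. Up to signs, the entries of $T_{[m,n]}$ are the determinants with none, one or both endpoints removed. Hence $|D_{[m,n]}|\le\|T_{[m,n]}\|\le Cn^8|D_{[m,n]}|$. This proves the lower bound. The upper bound is submultiplicativity.

(ii) For the upper bound, use a norm in which $\|G\|$ is close to the spectral radius. The lower bound is trivial when that radius is near $1$. Otherwise it follows from an invariant cone around the expanding eigenvector. ∎

To prove (b), cut the chain near site $n$ into pieces of about $n^{(1-\nu)/2}$ cells. The potential varies by $o(1)$ on each piece. Lemma 1 and the equidistribution of $\pi\alpha n^\nu$ modulo $2\pi$ give the formula.

For (a) we use Stolz's repeated diagonalization [3]. The matrix of cell $j$ is uniformly elliptic for large $j$, and its $r$th differences are $O(j^{-r(1-\nu)})$. Passing to its unit-current eigenbasis gives matrices in $SU(1,1)$ whose off-diagonal parts have $r$th differences $O(j^{-(r+s)(1-\nu)})$, with $s=1$. The eigenbases of these new matrices differ from the identity by terms obeying the same bounds. Passing to them raises $s$ by one. After finitely many steps the off-diagonal part is summable, and (a) follows.

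The spectral statements follow from three standard facts.

- On the set where $T_N$ is bounded, the spectral measure is equivalent to Lebesgue measure [12].
- A fixed Lebesgue-null set has zero spectral measure for a.e. $h$ [13].
- The most contracted directions of $T_n$ and $T_{n+1}$ differ by $O(\|T_n\|^{-2})$ [14].

In cases (b) and (d) with a positive rate, the limiting direction $e$ therefore satisfies
$$\|T_n\|^{-1}\le\|T_ne\|\le\|T_n\|^{-1}+C\|T_n\|\sum_{m\ge n}\|T_m\|^{-2}.$$
One solution decays at the stated rate, and all independent solutions grow faster than any power. Spectral measures are carried by energies with a polynomially bounded solution obeying the boundary condition. They are thus pure point on the set where the limit in (b) or (d) holds and is positive.

**2. One cycle of the potential.**

Fix $E\in\mathcal T$. Near $v_*$, Eq. (2) gives $\pm M=\exp[(v-v_*)\mathcal K]$, where $\mathcal K$ is analytic and
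$$\mathcal K=iP\sigma_3+\tfrac12(v-v_*)\sum_{n>l}[N_n,N_l]+O((v-v_*)^2).$$
In particular $\partial_v^2\chi\ne0$ at $v_*$, so $v_*$ is analytic in $E$. The unit-current Bloch solution continues analytically through $v_*$. It gives a basis $F$, analytic in $(E,v)$, with
$$F^{-1}MF=\pm e^{ip\sigma_3},\qquad p(v_*)=0 .$$

Equation (2) and its analogue for $E$ show that $\partial_vp=\sum_{n\in I}|\psi_n|^2>0$ and $-\partial_Ep=\sum_{n=0}^{\kappa-1}|\psi_n|^2>0$. Since $|\chi|=1$ only at $v_*$, we have $|p|<\pi$ on $[-\lambda,\lambda]$. First-order perturbation of the eigenvectors of $\mathcal K$ gives, at $v_*$,
$$(F^{-1}\partial_vF)_{21}=\frac1{2iP}\sum_{n,l\in I}\operatorname{sgn}(n-l)\,\psi_n^2|\psi_l|^2 .\tag{7}$$

Cell $j$ starts at the phase $x=\pi\alpha(\kappa j)^\nu$. Regard $p$ and $F$ as functions of $x$ through $v=\lambda\cos x$, and put
$$\ell(x)=\frac{dj}{dx}=\frac{(1+\beta)x^\beta}{\kappa(\pi\alpha)^{1+\beta}},\qquad\beta=\frac1\nu-1,\qquad\omega=\frac1\ell .$$

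Call $[2\pi k,2\pi(k+1)]$ *cycle* $k$. The subscript $k$ on $\ell$, $\omega$ and $\Theta$ means evaluation at $2\pi k$. Each cycle contains two *crossings* $x_a$, where $v=v_*$.

**Lemma 2.** There are $Q_k\in SU(1,1)$, a constant $\varrho>0$, and changes of basis bounded together with their inverses, with the following properties.

(i) At energy $E+i\eta$, $0\le\eta\le\omega_k^2$, the transfer matrix through cycle $k$ becomes
$$\pm Q_ke^{\varrho\eta\ell_k\sigma_3}+O(\omega_k^{3/2}+\omega_k/k).$$

(ii) Let $\Theta(x)=\int^x(\ell p+p_0)$, for a certain smooth real periodic function $p_0$. Then
$$e^{-i\Theta_{k+1}\sigma_3}Q_ke^{i\Theta_k\sigma_3}=\begin{pmatrix}1&\bar Z_k\\Z_k&1\end{pmatrix}+O(\omega_k\ln\ell_k).$$
Here $Z_k$ is the sum, over the two crossings, of
$$z_a=\mu_a\,\ell(x_a)^{-1/2}e^{2i\Theta(x_a)},\qquad|\mu_a|^2=\Gamma:=\frac{\pi|g|^2}P\sqrt{\lambda^2-v_*^2}.$$
The factor $\mu_a$ alternates between two values. These values and $p_0$ are smooth in $E$ and independent of $\alpha,\nu$.

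(iii) $Q_k$ depends on $\alpha,\nu,k$ only through the profile $\ell(2\pi k+\cdot)$ on $[0,2\pi]$. Changing the profile by $\Delta\ell$, with $\|\Delta\ell\|_\infty\le\omega_k^{1/2}$, changes $Q_k$ into
$$Q_k\exp\Big(i\sigma_3\int_0^{2\pi}p\,\Delta\ell\,dx\Big)+O(\omega_k^{1/2}\|\Delta\ell\|_\infty).$$

All constants are locally uniform in $E$ and $\beta$.

*Proof.* Write the matrix of one cell in the bases $F$ at its two ends, and remove the sign. Up to $O(\omega^2/x)$, the result is a smooth function of $(x,\omega,\eta)$. It is periodic in $x$ and equals $e^{ip\sigma_3}$ at $\omega=\eta=0$. We compare it with the propagator over one cell of
$$\Psi'=\big[i\ell p\sigma_3+A_1(x)+\ell^{-1}A_2(x)+\eta\ell A_3(x)\big]\Psi .\tag{8}$$

Match the Taylor coefficients of $\omega$, $\omega^2$ and $\eta$ in turn. Each new unknown $A_i$ enters through the differential of $\exp$ at $ip\sigma_3$, which is invertible because $|p|<\pi$. This determines smooth periodic $A_i$, with $A_1,A_2\in su(1,1)$. The diagonal part of $A_3$ is $-\partial_Ep\,\sigma_3$.

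Write $ip_0\sigma_3$ for the diagonal part of $A_1$, and put $q=(A_1)_{21}$. At a crossing, the coefficient of $\omega$ in the cell matrix is $v'(x)[\sum_{n\in I}(n/\kappa)N_n-F^{-1}\partial_vF]$. Equations (3) and (7) then give $q(x_a)=-iv'(x_a)g$.

Propagators of Eq. (8) are bounded within a cycle, because the large term is anti-Hermitian. The errors $O(\omega^3+\omega^2/k)$ per cell therefore add up to $O(\omega^2+\omega/k)$ per cycle. Define $Q_k$ as the propagator over cycle $k$ at $\eta=0$. Fractional cells at the ends are absorbed into the changes of basis.

For $\eta=0$ put $\Psi=e^{i\Theta\sigma_3}V$. Then $V'=(Y+O(\omega))V$, where $Y$ is Hermitian and off-diagonal, with $Y_{21}=qe^{2i\Theta}$. Split the cycle at $x\in\pi\mathbb Z$ and at the crossings. On each of the four parts, let $S$ be the primitive of $Y$ that vanishes at the endpoint in $\pi\mathbb Z$. Since $p$ has a simple zero at $x_a$, integration by parts gives
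$$\|S\|\le C\min\{\omega^{1/2},\ \omega/|x-x_a|\}.$$

Now $[(1-S)V]'=(-SY+O(\omega))V$, and the right side integrates to $O(\omega\ln\ell)$. The propagator of $V$ from the start of the cycle is therefore $1+\int Y+O(\omega\ln\ell)$. In particular it is $1+O(\omega^{1/2})$ throughout the cycle. Stationary phase gives (ii), with $|\mu_a|^2=\pi|q(x_a)|^2/|p'(x_a)|=\Gamma$.

Finally, apply Duhamel's formula to first order, using the bound $1+O(\omega^{1/2})$. For a change of profile this gives (iii). For the term $\eta\ell A_3$ it gives (i), with $\varrho=-\int_0^{2\pi}\partial_Ep\,dx$, because the off-diagonal part of $A_3$ produces an oscillatory integral of size $O(\omega^{1/2})$. ∎

For $\nu>1/2$, summing over the crossings before site $N$ gives
$$\frac12\sum_a|z_a|^2=(1+o(1))\frac{\Gamma}{2\pi}\int\omega\,dx=(\Lambda+o(1))N^{2\nu-1}.\tag{9}$$
Part (d) says that $\ln\|T_N\|$ has the same asymptotics.

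**3. A product estimate and part (c).**

The next lemma is a dyadic argument in the spirit of Christ and Kiselev [15].

Let $G_k=\Delta_k+X_k+R_k$ for $1\le k\le2^m$, with $\|\Delta_k\|\le1$ and $m\ge1$. For an interval $J$ of indices, let $G_J$ and $\Delta_J$ be the ordered products. Let $X_J$ be the part of $\prod_J(\Delta_k+X_k)$ that is linear in the $X_k$. Put $R_J=G_J-\Delta_J-X_J$ and
$$\Sigma=\sum_{J\text{ dyadic}}\|X_J\|^2+\sum_k\|R_k\| .$$

**Lemma 3.** For every interval $J$ we have $\|X_J\|^2\le2m\Sigma$, and:

(i) If $\Sigma\le1/(4m)$, then $\|R_J\|\le Cm\Sigma$.

(ii) If $\|X_k\|^2+\|R_k\|\le1/(4m)$ for all $k$, then $\ln\|G_J\|\le C(1+m^2\Sigma)$.

*Proof.* Every interval is a disjoint union of at most $2m$ dyadic ones. This gives the bound on $X_J$.

If a dyadic interval $J$ has halves $J'$ and $J''$, multiplying out gives
$$\|R_J\|\le\sum_{U=J',J''}\big(\|R_U\|+\|X_U\|^2+\|R_U\|^2\big).$$
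Under the assumption in (i), induction on the level shows that the sum of $\|R_J\|$ over each level is at most $\Sigma+4m\Sigma^2\le2\Sigma$. Multiplying at most $2m$ dyadic factors proves (i).

For (ii), call a dyadic interval heavy if its own $\Sigma$ exceeds $1/(4m)$. Each level has at most $4m\Sigma$ heavy intervals. The maximal dyadic intervals that are not heavy therefore partition the range into at most $1+8m^2\Sigma$ parts. By (i), all subproducts within each part are bounded. ∎

Let $\nu<1/2$, so that $\beta>1$. Apply Lemma 3 to the transfer matrices of the cycles $2^m\le k<2^{m+1}$, conjugated as in Lemma 2(ii) and with signs removed. Then $\Delta_k=1$, $\|X_J\|=|\sum_{k\in J}Z_k|$ and $\sum\|R_k\|\le Cm2^{m(1-\beta)}$.

We have $p(x_a)=0$ and $\partial_Ep<0$. Hence the first $E$-derivative of $\Theta(x_a)-\Theta(x_{a'})$ is comparable to $\ell|x_a-x_{a'}|$, and the second is at most of that size. Against a smooth weight compactly supported in $\mathcal T$, one integration by parts bounds the integral of $z_a\bar z_{a'}$ by $C\omega^2/|x_a-x_{a'}|$ for $a\neq a'$.

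The weighted integral of $\Sigma$ is thus $O(m2^{m(1-\beta)})$. By Borel–Cantelli, for a.e. $E$ the quantity $\Sigma$ decays exponentially in $m$. Lemma 3(i) bounds every subproduct at scale $m$ by $1$ plus a term summable in $m$. This proves (c).

**4. Part (d) for $\nu>2/3$.**

Let $x_*\in(0,\pi)$ be the first crossing. Put $p_1=\int_0^{x_*}p\,dx>0$ and $p_2=\int_{x_*}^\pi p\,dx<0$. Both decrease with $E$, so $p_2/p_1$ is strictly monotone on each component of $\mathcal T$. After discarding countably many energies, we may assume in Steps 4 and 5 that
$$\bar p:=\frac{p_1+p_2}\pi\ne0,\qquad f:=\frac{p_1}{p_1+p_2}\notin\mathbb Z .\tag{10}$$

The phase gained in one cycle is
$$\vartheta_k=\Theta_{k+1}-\Theta_k=2\pi\bar p\,\ell_k+\text{const}+o(1).$$
It is eventually monotone, with steps of size $w\sim\text{const}\cdot k^{\beta-1}$. Since $\beta<1/2$, the ratio $\omega/w$ grows like a positive power of $k$.

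Call *sweep* $m$ the set of cycles with $|\vartheta_k-\pi m|\le\pi/2$. It contains about $\pi/w=o(k)$ cycles, so $\omega$ and $w$ are constant on it up to factors $1+o(1)$. Put $\theta_k=\vartheta_k-\pi m$. By Lemma 2(iii), $Q_{k+1}-Q_k=O(w)$, and the off-diagonal part of this difference is $O(w\omega^{1/2})$.

*Off resonance.* Suppose $|\theta_k|\ge C_0\omega^{1/2}$, with $C_0$ large. Then $Q_k$ is elliptic. Its eigenbasis is close to the identity and changes by $O(w\omega^{1/2}/\theta_k^2)$ per cycle. These changes sum to $O(1)$. Including the errors in Lemma 2(i), each such stretch has logarithmic norm $O(1+\omega^{3/2}/w)=o(\omega/w)$.

*On resonance.* On the remaining $O(\omega^{1/2}/w)$ cycles, the transfer matrix is, up to sign,
$$1+\begin{pmatrix}i\theta_k&\bar b\\b&-i\theta_k\end{pmatrix}+O(\omega\ln\ell),$$
with $b$ constant on the stretch. The phases of the two $z_a$ differ by $4p_2\ell_k+\text{const}+o(1)$. Since $\theta_k=o(1)$, this gives
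$$|b|^2=2\Gamma\omega\,[1+\cos(2\pi mf+\text{const})]+o(\omega).$$

Cut the stretch into pieces of about $w^{-1/2}$ cycles. On each piece $\theta_k$ varies by $o(\omega^{1/2})$. Group the factors in sets of $\lfloor\omega^{-1/2}\rfloor$ and apply Lemma 1(ii). The growth per cycle is $(|b|^2-\theta_k^2)_+^{1/2}+o(\omega^{1/2})$.

By Lemma 1(i), for a.e. $E$, joining the pieces costs $O(\sqrt{\omega/w}\,\ln k)=o(\omega/w)$. Sweep $m$ therefore adds to $\ln\|T_N\|$ the amount
$$\frac1w\int(|b|^2-\theta^2)_+^{1/2}\,d\theta+o\Big(\frac\omega w\Big)=\frac\pi w\,\Gamma\omega\,[1+\cos(2\pi mf+\text{const})]+o\Big(\frac\omega w\Big).$$

The weights $\omega/w$ are asymptotic to a constant times a power of $|m|$. Since $f\notin\mathbb Z$, summation by parts removes the cosine. An incomplete last sweep contributes $O(\omega/w)$, which is negligible. What remains is $\Gamma\sum_k\omega_k$, and Eq. (9) gives Eq. (4).

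**5. Part (d) for $1/2<\nu\le2/3$.**

In this range a single resonance is too weak for the preceding argument. We first compute the growth with an added damping, and then remove the damping by varying $(\alpha,\nu)$. The idea of trading a change of phases for a shift of the spectral parameter appears in Krüger's work on the skew-shift [16].

Call $G$ *expansive* if $G^*\sigma_3G\ge\sigma_3$. Products of expansive matrices are expansive. Such a matrix has $|G_{11}|\ge\max\{1,|G_{12}|,|G_{21}|\}$. If also $|\det G|=1$, then $\|G\|\asymp|G_{11}|$.

**Lemma 4.** Let $G_k=Q_ke^{\zeta\sigma_3}$ with $0<\operatorname{Re}\zeta\le1$. Suppose $\|\tilde G_k-G_k\|\le\epsilon\operatorname{Re}\zeta$, with $\epsilon$ small. Then, for any number of factors,
$$\ln\Big|\Big(\prod\tilde G_k\Big)_{11}\Big|=(1+O(\epsilon))\ln\Big|\Big(\prod G_k\Big)_{11}\Big| .$$

*Proof.* The $G_k$ are bounded and $G_k^*\sigma_3G_k-\sigma_3\ge\frac12\operatorname{Re}\zeta$. Hence $G_k+t(\tilde G_k-G_k)$ is expansive for complex $|t|\le1/(C\epsilon)$. On this disc, the logarithm of the modulus of the $11$ entry of the product is nonnegative and harmonic. Harnack's inequality compares $t=1$ with $t=0$. ∎

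*Setup.* Fix $E$ satisfying Eq. (10), and fix $0<c<1/8$. It suffices to treat $\frac12+2c\le\beta\le1-2c$, with $\alpha$ in a compact set. For $K$ a large power of two, write
$$\ell(x)=y\,\ell_0\,(x/2\pi K)^\beta,$$
where $1\le y<2$ and $\ell_0$ is a power of two. Then $K^{1/2+c}\le\ell_0\le K^{1-c}$. The map $(\ln\alpha,\beta)\mapsto(\ln y,\beta)$ has Jacobian $-(1+\beta)$.

Fix $K$ and $\ell_0$. Let $\mathbb E$ denote integration over $(y,\beta)$ against a fixed smooth probability density, compactly supported in $(0,\infty)^2$ and positive on $[1,2]\times[\frac12,1]$. The estimates below hold for every such density. The symbol $\lesssim$ allows constants and powers of $\ln K$.

From now on $\omega=1/\ell_0$. Choose a power of two $L\asymp K^{c/25}$, and put
$$B=L\ell_0,\qquad\delta=\varrho\,\omega/L,\qquad\delta_1=\omega L .$$
Split the cycles $K\le k<2K$ into blocks of length $B$. For a block $b$ with first cycle $k_b$, define
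$$u_b(\zeta)=\ln\Big|\Big(\prod_{k\in b}Q_ke^{\zeta\sigma_3}\Big)_{11}\Big|-B\operatorname{Re}\zeta,\qquad\bar u_b=\frac12\sum_{a\in b}|z_a|^2 .$$
Since $\operatorname{diag}(1,e^{-2\zeta})$ is expansive, $u_b$ is bounded, nonnegative and harmonic for $\operatorname{Re}\zeta>0$.

*A moment bound.* Take $n\le2B$ consecutive crossings and coefficients $W_{aa'}=O(1)$ independent of $(y,\beta)$. We claim that
$$\mathbb E\Big|\sum_{a\ne a'}W_{aa'}z_a\bar z_{a'}\Big|^2\lesssim\omega^2\sum_{a\neq a'}|W_{aa'}|^2+\omega nK^{-2c}.\tag{11}$$

Put $\tilde x=\bar p^{-1}\int_0^xp$. The function $(\tilde x-x)p$ is odd and periodic, so it has mean zero. Expanding $\ell(\tilde x)$ about $x$ and integrating by parts gives
$$\int_{x_{a'}}^{x_a}\ell p\,dx=\bar p\int_{\tilde x_{a'}}^{\tilde x_a}\ell\,dx+O(\ell_0/K).$$
The same error bound holds for derivatives in $(y,\beta)$. The points $\tilde x_a$ lie in $2\pi\mathbb Z\pm\pi f$, and by Eq. (10) they are uniformly separated.

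Expand the square in Eq. (11). A term $z_1\bar z_2\bar z_3z_4$ has an amplitude that is $O(\omega^2)$ together with its derivatives, and a phase $2\bar p\,\ell_0\,y\,\Phi(\beta)$. Put $d_i=\tilde x_i-\tilde x_1$, $d=d_4-d_2-d_3$ and $\xi=\tilde x_1/2\pi K$. Since $d_i=o(K)$, Taylor's formula gives
$$\Phi=d\,[\xi^\beta+o(1)]+\frac{d_2d_3}{2\pi K}\,[\beta\xi^{\beta-1}+o(1)],$$
where the $\beta$-derivatives of the errors are also $o(1)$.

As functions of $\beta$, $\xi^\beta$ and $\beta\xi^{\beta-1}$ have Wronskian $\xi^{2\beta-1}\asymp1$. Thus $|\Phi|+|\Phi'|\asymp D:=|d|+|d_2d_3|/K$, and all derivatives of $\Phi$ are $O(D)$. Integration by parts in $(y,\beta)$ bounds the expectation of the term by $C_r\omega^2(1+\ell_0D)^{-r}$, for every $r$.

The terms with $d_3=0$ give the first term of Eq. (11), up to a negligible error. For the others, summing over the fourth crossing leaves $C\omega^2(1+\ell_0|d_2d_3|/K)^{-2}$. The remaining sum is $\lesssim\omega^3nK\le\omega nK^{-2c}$. This proves Eq. (11).

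*Growth at damping $\delta_1$.* We next show that, uniformly in real $s$,
$$\mathbb E\,|u_b(\delta_1+is)-\bar u_b|\lesssim L^{1/2},\qquad\|u_b(\delta_1+is)\|_2\lesssim L .\tag{12}$$

Let $\zeta=\delta_1+is$ and $\Delta=\operatorname{diag}(1,e^{-2\zeta})$. Inside the block, let $G_k$ be the matrix of Lemma 2(ii) multiplied on the right by $\Delta$. Outside the block put $G_k=\Delta$ and $Z_k=0$.

Propagate $(1,0)^T$, and write the vector after step $k$ as $\upsilon_k(1,r_k)^T$. Its current is $|\upsilon_k|^2(1-|r_k|^2)$. One step later the current is $|\upsilon_k|^2(1-e^{-4\delta_1}|r_k|^2)$. The current starts at $1$ and tends to $e^{2u_b(\zeta)}$, so
$$u_b(\zeta)=\sum_ke_k,\qquad e_k=\frac12\ln\frac{1-e^{-4\delta_1}|r_k|^2}{1-|r_k|^2}\ge0 .$$

The first-order approximations of $r_k$ and $e_k$ are
$$r_k^0=\sum_{l\le k}Z_le^{-2\zeta(k-l)},\qquad e_k^0=\tfrac12(1-e^{-4\delta_1})|r_k^0|^2 .$$
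Summing a geometric series gives $\sum e_k^0=\bar u_b+\frac12\sum_{a\ne a'}W_{aa'}z_a\bar z_{a'}$. Here $|W_{aa'}|=e^{-2\delta_1|l-l'|}$, where $l,l'$ are the cycles containing $a,a'$. By Eq. (11), $\|\sum e_k^0-\bar u_b\|_2\lesssim1$.

To compare $e_k$ with $e_k^0$, divide the indices into segments whose length is a power of two comparable to $\delta_1^{-1}\ln^2K$. For each segment, let $\Sigma$ be the quantity of Lemma 3 for that segment joined to the preceding one. On each dyadic level, the sum of the squared Hilbert–Schmidt norms of the $X_J$ is a quadratic form in the $z_a$ with bounded coefficients. Equation (11) and Lemma 2(ii) therefore give $\|\Sigma\|_2\lesssim1/L$.

The damping across one segment is smaller than any power of $K$, and we omit errors of that size. There are two cases.

- Suppose $\Sigma\le\ln^{-2}K$. Since $|r|<1$ at the start of the preceding segment, Lemma 3(i) gives $|r_k-r_k^0|\lesssim\Sigma$ and $|r_k^0|^2\le C\Sigma\ln K=o(1)$ on the segment. There $\sum|e_k-e_k^0|\lesssim\Sigma^{3/2}$ and $\sum e_k\lesssim\Sigma$.
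- Suppose $\Sigma>\ln^{-2}K$. The current after step $k+1$ lies between $(1-e^{-4\delta_1})|\upsilon_k|^2$ and $|\upsilon_k|^2$. Lemma 3(ii) then gives $\sum e_k\lesssim1+\Sigma\lesssim\Sigma$ on the segment. Also $\sum e_k^0\lesssim\Sigma$, and $\Sigma\lesssim\Sigma^{3/2}$.

The same two bounds thus hold in both cases. Only $O(B\delta_1)=O(L^2)$ segments contribute. Summing over them proves Eq. (12).

*Lowering the damping to $\delta$.* Harnack's inequality gives $u_b(\delta+is)\le(\delta_1/\delta)\,u_b(\delta_1+is)$. Hence
$$\|u_b(\delta+is)\|_2\lesssim L^3\quad\text{for all real }s.\tag{13}$$

Put $U_b=u_b(\delta)-u_b(\delta_1)$. Take two blocks with $|k_b-k_{b'}|\ge KL^{-7}$, and let $|s|\le\delta_1L^7$. Use $(\ell_{k_b},\ell_{k_{b'}})$ as coordinates in place of $(y,\beta)$, and translate the first coordinate by $s/2\pi\bar p$.

This translation moves $(y,\beta)$ by $O(\omega^2L^{15})$, and its Jacobian in $(y,\beta)$ is $1+O(\omega^2L^{15})$. The resulting change $\Delta\ell$ of the profile has derivative $O(|s|L^7/K)$. Up to $O(|s|L^7B/K)$, it therefore equals $s/2\pi\bar p$ on block $b$ and zero on block $b'$.

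By Lemma 2(iii), $Q_k$ becomes $Q_ke^{is\sigma_3}$ on block $b$ and stays $Q_k$ on block $b'$. The errors are $O(\delta L^{17}K^{-c})=O(\delta L^{-8})$. Change variables in the expectation, and apply Lemma 4. Equation (13), used for a density of slightly larger support, controls the errors and gives
$$\big|\mathbb E[u_b(\delta)U_{b'}]-\mathbb E[u_b(\delta+is)U_{b'}]\big|\lesssim L^{-2}.$$

Integrate over $s$ against the Poisson kernel of width $\delta_1-\delta$. This turns $u_b(\delta+is)$ into $u_b(\delta_1)$. The range $|s|>\delta_1L^7$ has mass $O(L^{-7})$, so by Eq. (13) it contributes $\lesssim L^{-1}$. Thus $|\mathbb E\,U_bU_{b'}|\lesssim L^{-1}$.

The closer pairs of blocks form a fraction $O(L^{-7})$ of all pairs, and each contributes $\lesssim L^6$. So $\|\sum_bU_b\|_2\lesssim K/B$ for any fixed set of blocks. Together with Eq. (12), this yields
$$\mathbb E\,\Big|\sum_b\big(u_b(\delta)-\bar u_b\big)\Big|\lesssim\omega KL^{-1/2}.\tag{14}$$

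Apply Markov's inequality to about $\ln K$ equally spaced initial runs of blocks, including the full run, and to the $O(\ln K)$ values of $\ell_0$. Borel–Cantelli shows that, for a.e. $(\alpha,\nu)$, all these sums are $o(\omega K)$ as $K\to\infty$.

*Return to the lattice.* Let $T_b$ be the transfer matrix through block $b$. Put $\eta_b=\omega/(L\ell_{k_b})$, which does not depend on $E$. On the block, $\varrho\eta_b\ell_k=\delta(1+O(B/K))$, and the errors in Lemma 2(i) are $o(\delta)$. Since $B\delta=\varrho$, Lemma 4 gives
$$\ln\|T_b(E+i\eta_b)\|=(1+o(1))\,u_b(\delta)+O(1).$$

The entries of $T_b$ are polynomials in $E$ with real zeros and degree $O(B\ell_0)$. We have $\int\frac12\ln(1+\eta^2/E^2)\,dE=\pi\eta$ and $\eta_bB\ell_0\asymp1$. It follows that
$$\int_{\mathbb R}\big|\ln\|T_b(E+i\eta_b)\|_{\rm HS}-\ln\|T_b(E)\|_{\rm HS}\big|\,dE\le C .$$

There are $K/B=\omega K/L$ blocks. For each $(\alpha,\nu)$, Borel–Cantelli shows that for a.e. $E$ these differences sum to $o(\omega K)$. By Lemma 1(i), joining the blocks also costs $o(\omega K)$.

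Fubini's theorem now shows that, for a.e. $(\alpha,\nu,E)$, each of the chosen runs increases $\ln\|T_N\|$ by $\sum_b\bar u_b+o(\omega K)$. Sum over the scales $K$ and use Eq. (9), noting that $\omega K\asymp N^{2\nu-1}$. This proves Eq. (4) along a sequence of $N$ whose consecutive ratios tend to one. By Lemma 1(i), $\ln\|T_N\|$ is nondecreasing up to $O(\ln N)$, so Eq. (4) holds along all $N$. ∎

***Conclusion.***—The traces of the frozen chains do not determine the MEs of slowly varying mosaic lattices. Away from closed gaps they do, provided that all values of the potential are tested. At a closed gap, the states are extended for $\nu<1/2$ and, when $g\ne0$, localized according to Eq. (4) for $\nu>1/2$.

Several cases are not settled here. They are the critical value $\nu=1/2$, a possible null set of parameters with $1/2<\nu\le2/3$, and pure point spectrum for a prescribed $h$. We also do not treat energies at which the potential sweeps through two or more closed gaps, or the spectral type for $\nu>1/2$ on intervals where $g$ vanishes identically.

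**References**

[1] M. Griniasty and S. Fishman, Phys. Rev. Lett. **60**, 1334 (1988).

[2] S. Das Sarma, S. He, and X. C. Xie, Phys. Rev. Lett. **61**, 2144 (1988).

[3] G. Stolz, Manuscripta Math. **84**, 245 (1994).

[4] B. Simon and Y. Zhu, J. Funct. Anal. **140**, 541 (1996).

[5] H. Krüger, *Probabilistic averages of Jacobi operators*, arXiv:0904.4226.

[6] L. Gong, *Exact mobility edges in one-dimensional mosaic lattices inlaid with slowly varying potentials*, arXiv:2012.06169.

[7] Y. Liu, *A general approach to the exact localized transition points of 1D mosaic disorder models*, arXiv:2208.02762.

[8] *Exact mobility edges in quasiperiodic network models with slowly varying potentials*, arXiv:2502.17876.

[9] Q. Tang and Y. He, *Mobility edges in one-dimensional models with quasi-periodic disorder*, arXiv:2101.11213.

[10] Y. Last and M. Lukic, *$\ell^2$ bounded variation and absolutely continuous spectrum of Jacobi matrices*, arXiv:1702.05245.

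[11] A. Arroyo, F. Castro, and J. Fillman, *On the number of closed gaps of discrete periodic one-dimensional operators*, arXiv:2308.12373.

[12] B. Simon, Proc. Amer. Math. Soc. **124**, 3361 (1996).

[13] B. Simon and T. Wolff, Comm. Pure Appl. Math. **39**, 75 (1986).

[14] Y. Last and B. Simon, Invent. Math. **135**, 329 (1999), Sec. 8.

[15] M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).

[16] H. Krüger, *Orthogonal polynomials on the unit circle with Verblunsky coefficients defined by the skew-shift*, arXiv:1111.4019.
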